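\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\as}{\frac{\alpha_s}{4\pi}}
\newcommand{\ps}{\,\mbox{ps}^{-1}}

\begin{document}

\title{Mixing of $B_s$-mesons: the $1/m_b$ matrix elements at three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The precision of the standard model value of $\Delta\Gamma_s/\Delta M_s$ is
limited by the matrix elements of the dimension-seven operators $R_0$, $R_2$
and $R_3$. We derive in closed form the non-factorizable
${\cal O}(\alpha_s)$ corrections to their HQET sum rules. Conformal symmetry
reduces this three-loop problem to elementary integrals, and the same
calculation reproduces the known dimension-six results. With the usual
duality assumption we find
$\langle R_2\rangle=-(0.145\pm0.039)f_{B_s}^2M_{B_s}^2$. The estimated error
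of $\Delta\Gamma_s/\Delta M_s$ from the $1/m_b$ matrix elements drops by a
factor of two. Together with the known NNLO leading-power term this gives
$\Delta\Gamma_s=(0.082\pm0.010)\ps$, compared with the present
$(0.078\pm0.015)\ps$.
\end{abstract}

\section{Introduction - Theoretical Tools}

In this section we collect the definitions that are needed later. The ratio
of the absorptive and the dispersive part of the mixing amplitude determines
\begin{equation}
\frac{\Delta\Gamma}{\Delta M}=-\Re\frac{\Gamma_{12}}{M_{12}}\,,\qquad
a_{sl}=\Im\frac{\Gamma_{12}}{M_{12}}\,.
\end{equation}
The heavy quark expansion (HQE) of $\Gamma_{12}$ starts with
$Q=(\bar bs)_{V-A}(\bar bs)_{V-A}$ and $\tilde Q_S$, where
$Q_S=(\bar bs)_{S-P}(\bar bs)_{S-P}$. Each bracket is a color singlet, and a
tilde denotes the crossed color contraction. At order $1/m_b$ one needs
\cite{BBD96,LN06}
\begin{gather}
R_0=Q_S+\tilde Q_S+\tfrac12Q\,,\qquad
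R_1=\frac{m_s}{m_b}(\bar bs)_{S-P}(\bar bs)_{S+P}\,,\nonumber\\
R_2=\frac{1}{m_b^2}(\bar b\overleftarrow D_\rho D^\rho s)_{V-A}(\bar bs)_{V-A}\,,
\qquad
R_3=\frac{1}{m_b^2}(\bar b\overleftarrow D_\rho D^\rho s)_{S-P}(\bar bs)_{S-P}\,,
\end{gather}
as well as $\tilde R_1$, $\tilde R_2=-R_2$ and $\tilde R_3=R_3+R_2/2$. The
counterterms that maintain the power counting \cite{BBGLN98,HN25} are
understood. We write $\langle R_j\rangle=r_jf_{B_s}^2M_{B_s}^2$. Then
Eq.~(2.8) of \cite{NRSS25} for the CKM-leading part of $\Gamma_{12}$ reads
\begin{gather}
\Gamma^{cc}_{12,1/m_b}=\frac{G_F^2m_b^2f_{B_s}^2M_{B_s}}{24\pi}\,\delta_{1/m}\,,
\nonumber\\
\delta_{1/m}=-0.42\,r_0+0.84\,r_1-2.58\,\tilde r_1+3.425\,r_2-0.06\,r_3\,.
\label{delta}
\end{gather}
$r_1$ and $\tilde r_1$ are given by well-known dimension-six matrix elements.
Our subject is $r_0$, $r_2$ and $r_3$.

\section{Introduction - Motivation}

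Lenz \cite{L08} advocated $\Gamma_{12}/M_{12}$ for new physics searches,
because the decay constant cancels in it. He quoted
$\Delta\Gamma_s/\Delta M_s=(4.97\pm0.94)\cdot10^{-3}$ \cite{LN06} and named
the $1/m_b$ matrix elements as an open task. The leading power is now
complete at NNLO \cite{NRSS25}. With the $\overline{\rm MS}$ or the
potential-subtracted (PS) mass one has
\begin{equation}
10^3\,\frac{\Delta\Gamma_s}{\Delta M_s}=
\left\{\begin{array}{ll}4.45^{+0.19}_{-0.40}&(\overline{\rm MS})\\[1mm]
4.38^{+0.33}_{-0.35}&({\rm PS})\end{array}\right\}
{}^{+0.09}_{-0.19}\pm0.12\pm0.05\pm0.78\,,
\label{nnlo}
\end{equation}
which corresponds to $\Delta\Gamma_s=(0.078\pm0.015)\ps$. The first two
errors are the scale dependence of the leading and of the $1/m_b$ term. The
others come from the dimension-six bag parameters, the remaining input and
the $r_j$. The last one dominates, which is why the total error has hardly
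changed since 2008.

\section{State of the art}

The lattice values used in Eq.~(\ref{nnlo}) are \cite{HPQCD19}
\begin{equation}
r_0=-0.43\pm0.17\,,\qquad r_2=-0.18\pm0.07\,,\qquad r_3=0.38\pm0.13\,,
\label{lattice}
\end{equation}
and $r_1=0.069$, $\tilde r_1=0.037$. They give $\delta_{1/m}=-0.50\pm0.25$.
The errors of $r_2$ and $r_3$ are mainly due to the tree-level matching of
the lattice operators.

An alternative is the three-point sum rule \cite{CKKP86}, which determines
directly the deviation from the vacuum saturation approximation (VSA). In
heavy quark effective theory (HQET) its perturbative part starts at three
loops. The integrals were studied in \cite{GL08}. The result for $Q$ was
obtained in \cite{GKMP16}, the full dimension-six basis in \cite{KLR17} and
$m_s$-corrections in \cite{KLR19}. For $R_2$ and $R_3$ the condensate
contributions were calculated in \cite{MPP07} and amount to at most
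$1$--$2\%$. One-loop anomalous dimensions of the static dimension-seven
operators were given in \cite{KM92}. We know of no calculation of the
three-loop term at dimension seven, and we supply it in the next section.

\section{The non-factorizable correction}

\subsection{Static operators}

Let $\bar h_1$ and $\bar h_2$ be the static fields of the incoming and the
outgoing meson. The index $v$ denotes the component along their velocity and
$i$ a spatial one. Leaving the Dirac indices open, we define for left-handed
$s$
\begin{equation}
O=(\bar h_1s)\otimes(\bar h_2s)\,,\qquad
O^\pm_\nu=(\bar h_1D_\nu s)\otimes(\bar h_2s)\pm(\bar h_1s)\otimes(\bar h_2D_\nu s)\,.
\end{equation}
The heavy spins decouple. The projectors
$P_0=(1-\vec\sigma_1\cdot\vec\sigma_2)/4$ and $P_1=1-P_0$ select the total
spin of the two $s$-fields.

In $R_2$ and $R_3$ the derivative on $\bar b$ gives $\pm m_bv_\rho$, with
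opposite signs for $\bar h_1$ and $\bar h_2$. Both therefore reduce to
$O_v^-$. $R_2$ is odd under color crossing and $R_3+R_2/4$ is even, so Fermi
statistics assigns them spin 0 and spin 1.

$R_0$ is color symmetric and contains only the scalar diquark $\Phi=s^TCs$. A
Fierz transformation gives $R_0\propto(\bar b\gamma_5b^c)\Phi$. The equation
of motion of the $b$-quark and an integration by parts turn this into
$(\bar b\gamma^\mu\gamma_5b^c)D_\mu\Phi/m_b$, where only spatial $\mu$
survive in the static limit. So we have to study
\begin{equation}
O_2=P_0O_v^-\,,\qquad O_3'=P_1O_v^-\,,\qquad O_0=P_0O_i^+\,.
\end{equation}
We normalize their bag parameters to the VSA \cite{BBD96}. With
$\Lb=M_{B_s}-m_b^{\rm pole}$ and tree-level matching,
\begin{equation}
r_2=-\frac43\frac{\Lb}{m_b}B_2\,,\qquad
r_3=\frac{\Lb}{m_b}\Big(\frac13B_2+2B_3'\Big)\,,\qquad
r_0=-\frac83\frac{\Lb-m_s}{m_b}B_0\,.
\label{bags}
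\end{equation}

\subsection{The correlator and its time dependence}

We work in Euclidean space with $m_s=0$. The operator sits at the origin, and
the currents $\bar s\gamma_5h_{1,2}$ sit at $x_1=-t_1v$ and $x_2=t_2v$. The
correlator $K(t_1,t_2)$ consists of two loops. In loop $n$ a light quark runs
from $x_n$ to the origin and a Wilson line runs back.

The two Wick contractions have the weights $N_c^2$ and $pN_c$, where $p$ is
the parity under color crossing. It is $-1$ for $O_2$ and $P_1O$, and $+1$
for $O_3'$, $O_0$ and $P_0O$. Gluons within one loop are part of the VSA
term. A gluon between the loops contributes only to the crossed contraction,
with ${\rm tr}\,T^aT^a=N_cC_F$. Hence
\begin{equation}
K=K_{\rm VSA}\left[1+\frac{p\,C_F}{N_c+p}\,\as\,k\right],
\label{kdef}
\end{equation}
where $k\,\alpha_s/4\pi$ is the relative correction from one-gluon exchange
between two abelian loops of unit charge.

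We first show that $k$ is a linear function of
\begin{equation}
\ell=\ln\frac{\mu^2\bar t^{\,2}e^{2\gamma_E}}{4}\,,\qquad
\bar t=\frac{t_1t_2}{t_1+t_2}\,.
\end{equation}
The argument uses the well-known $SL(2,\mathbb R)\times SO(3)$ symmetry of a
straight Wilson line (see e.g.\ \cite{K05}), which is not yet broken by the
running coupling at this order.

Let the loops end at $\mp ev/2$ instead of the origin. Each carries a
conserved current, so the exchange is gauge invariant. It is also finite in
four dimensions and covariant under M\"obius maps of the time axis. Without
derivatives it thus equals the tree correlator times a function of the cross
ratio
\begin{equation}
\chi=\frac{e\,(t_1+t_2)}{(t_1-e/2)(t_2-e/2)}\,.
\end{equation}
$D_vs$ is obtained by differentiating with respect to an end point. The
spin-$1/2$ part of $D_is$ reduces to $D_vs$ by the Dirac equation. Its
spin-$3/2$ part is a primary field with one more unit of weight. In loop 1 it
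therefore gives another function of $\chi$, with the extra prefactor
$(t_2-e/2)/[e(t_2+e/2)]$, and similarly in loop 2.

For $e\to0$ the one-loop operator product expansion allows only powers of
$\chi$ and single logarithms. It also shows that the $e^0$ term differs from
the renormalized local correlator only by tree correlators with coefficients
independent of $t_{1,2}$. At dimension seven $(t_1t_2)^3$ times the exchange
term is therefore a combination of $1/t_n$ and $\ell/t_n$. Our three
correlators are symmetric under $t_1\leftrightarrow t_2$, so only
$1/t_1+1/t_2$ appears. This is the tree-level structure, which proves the
claim. The dimension-six case follows in the same way.

It is thus enough to calculate $k$ for $t_2\to\infty$, where
$\bar t=t_1\equiv t$.

\subsection{The diagrams}

We use Feynman gauge in $d=4-2\ep$ dimensions. With $\rho=|z|$ and
$c=\Gamma(d/2)/(2\pi^{d/2})$ the propagators are
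\begin{equation}
S(z)=\frac{c\,\slashed z}{\rho^d}\,,\qquad D(z)=\frac{c}{(d-2)\rho^{d-2}}\,.
\end{equation}
At tree level loop 1 gives $T=S(tv)$ or $T_\nu=\partial_\nu S(tv)$, that is
$T_v=-(d-1)T/t$ and $T_i=\gamma_i\slashed v\,T/t$. Note that
$\gamma_\nu T_\nu=0$.

For $t_2\to\infty$ the light quark of loop 2 arrives as a constant spinor,
which we drop. The current of this loop is
$S(-z)\gamma^\mu+v^\mu\int_0^\infty du\,\delta(z-uv)$. Solving the Poisson
equation gives its field $A=A_l+A_h$,
\begin{equation}
A_l^\mu=-\tfrac12\slashed z\gamma^\mu D(z)\,,\qquad
A_h^\mu=v^\mu\int_0^\infty du\,D(z-uv)\,.
\end{equation}
If $D_\nu$ acts in loop 2, the field is instead
\begin{equation}
A^\mu_{(\nu)}=-\partial_\nu A_l^\mu-\delta^\mu_\nu D(z)\,.
\label{Anu}
\end{equation}
The exchange diagrams are $-g^2X$, with
\begin{equation}
X=\int d^dz\,S(-z)\gamma_\mu S(z+tv)\otimes A^\mu(z)
-T\otimes\int_0^tdu\;v\cdot A(-uv)\,.
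\label{X}
\end{equation}
If $D_\nu$ acts in loop 1, one replaces $S(-z)\to(\partial_\nu S)(-z)$ and
$T\to T_\nu$. The gluon in this derivative gives $A(0)$, which is scaleless.

We write $X$ as $\kappa\,x$ times the tree structure, with $\kappa=t^2D(tv)$.
In the $\overline{\rm MS}$ convention
$g^2\kappa=(\alpha_s/\pi)e^{\ep\ell}[1+{\cal O}(\ep^2)]$, so that
\begin{equation}
k=-4\times\mbox{finite part of }\;e^{\ep\ell}x\,.
\label{kx}
\end{equation}
We need two integrals. They follow from $S=-\slashed\partial D$ and
$\partial^2(H_l\rho^m)=m(m+d-2+2l)H_l\rho^{m-2}$, valid for a harmonic
polynomial $H_l$ of degree $l$:
\begin{equation}
\{M,\,M_\nu\}\equiv\int d^dz\,\frac{cD(z)}{\rho^d}\{\rho^2,\,z_\nu\}\,S(z+tv)
=\kappa\left\{\frac{T}{2\ep}\,,\;
\frac{T_\nu+2\ep\,v_\nu T/t}{8\ep(1-\ep)}\right\}.
\label{M}
\end{equation}

\paragraph{(a) The gluon ends on the Wilson line of loop 1.}
At $z=-uv$ we have
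\begin{equation}
v\cdot A=\Big(\frac12+\frac1{d-3}\Big)uD\,,\qquad
v\cdot A_{(v)}=-\frac{d-1}2D\,,\qquad
v\cdot A_{(i)}=\frac12\gamma_i\slashed v\,D\,.
\end{equation}
Moreover $\int_0^tdu\,uD=\kappa/(2\ep)$ and $\int_0^tdu\,D=-\kappa/[(d-3)t]$.
The first field gives $x=-3/(4\ep)-1$ and the second $x=1/2$. The third gives
$x=-1/2$, because $P_0\vec\sigma_2=-P_0\vec\sigma_1$.

\paragraph{(b) Wilson line of loop 2 to the light quark of loop 1.}
Let $\theta$ be the angle between $z$ and $-v$, let $\langle\dots\rangle$ be
the angular average, and measure $\rho$ in units of $t$. For the operator $O$
\begin{equation}
x=\int_0^\infty\frac{d\rho}{\rho^{d-3}}
\left\langle\frac{f(\theta)\,(\cos\theta-\rho\cos2\theta)}
{(1-2\rho\cos\theta+\rho^2)^{d/2}}\right\rangle,\qquad
f=\int_0^\infty\frac{du}{(1+2u\cos\theta+u^2)^{d/2-1}}\,.
\end{equation}
The $l=1$ term in the Gegenbauer expansion of $f$ is $-(d/2)\cos\theta$, so
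$\langle f\cos\theta\rangle=-1/2$ for every $d$. The region
$\rho<\rho_0\ll1$ thus gives $-1/(4\ep)-\frac12\ln\rho_0$. In the remainder
we set $d=4$, where $f=\theta/\sin\theta$. The radial integral multiplying
$f$ is $-\cos\theta\ln\rho_0+(\cos^2\theta+\frac12)(\pi-\theta)/\sin\theta$.
Therefore
\begin{equation}
x=-\frac1{4\ep}+\frac2\pi\int_0^\pi d\theta\,\theta(\pi-\theta)
\Big(\cos^2\theta+\frac12\Big)=-\frac1{4\ep}+\frac{\pi^2}3-\frac12\,.
\label{xb}
\end{equation}

\paragraph{(c) Covariant derivative of loop 2 to the light quark of loop 1.}
The last term of Eq.~(\ref{Anu}) gives
\begin{equation}
X=\gamma_\lambda\gamma_\nu M_\lambda
=\kappa\,\frac{T_\nu+\ep\,\slashed v\gamma_\nu T/t}{4\ep(1-\ep)}\,.
\end{equation}
So $x=1/(4\ep)+1/6$ for $\nu=v$, and $x=1/(4\ep)$ for $\nu=i$.

This also fixes diagram (b) with a derivative in loop 1. For $\nu=v$,
translation invariance says that its sum with (c) is the $t$-derivative of
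(b) without derivative. Since
$\partial_t(\kappa T)=\kappa T_v(2d-5)/(d-1)$, we get
\begin{equation}
x=\Big(1-\frac{2\ep}3\Big)\Big(-\frac1{4\ep}+\frac{\pi^2}3-\frac12\Big)
-\frac1{4\ep}-\frac16=-\frac1{2\ep}+\frac{\pi^2}3-\frac12\,.
\end{equation}
For $\nu=i$ rotational symmetry gives $X_i\propto T_i$. The Dirac equation
gives $\gamma_\nu X_\nu=0$, so $x$ has the same value as for $\nu=v$.

\paragraph{(d) Light quark to light quark.}
Here the structure
${\cal T}_{\alpha\beta}=\gamma_\alpha\gamma_\mu\otimes\gamma_\beta\gamma_\mu$
appears. On two left-handed spinors in four dimensions it equals
$4(\gamma_\alpha\gamma_\beta\otimes1)P_0$. We define the evanescent operators
by replacing its symmetric part,
\begin{equation}
{\cal T}_{(\alpha\beta)}\to\delta_{\alpha\beta}\,G/d\,,\qquad
G=(16+a\ep)P_0\,.
\label{scheme}
\end{equation}
The constant $a$ is arbitrary, and $a=-4$ is the usual choice for $Q$. The
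antisymmetric part ${\cal T}_{[\alpha\beta]}$ gets no ${\cal O}(\ep)$ term.
The factor multiplying $cD\rho^{-d}S(z+tv)$ in Eq.~(\ref{X}) is then
\begin{equation}
O:\ \frac{G\rho^2}{2d}\,,\qquad
O^+_\nu:\ \frac{d-2}{d}\,Gz_\nu\,,\qquad
O^-_v:\ \frac Gd\,z_v-{\cal T}_{[vi]}z_i\,.
\end{equation}
With Eq.~(\ref{M}) both $O$ and $O_i^+$ give $x=G/(4d\ep)$. For $O_v^-$ we
use $\sigma_1^iP_0\sigma_1^i=P_1$, which implies
${\cal T}_{[vi]}T_i=-\frac43P_1T_v$ in four dimensions. This yields
\begin{equation}
x=\frac{(2d-5)\,G}{4d(d-1)(d-2)\,\ep}+\frac{P_1}{6\ep(1-\ep)}\,.
\end{equation}

\paragraph{Sum.}
Each pole is subtracted together with the $d$-dimensional tree structure
($T$, $T_\nu$ or ${\cal T}_{[vi]}T_i$) that it multiplies. The $\gamma$-trace
of $D_is$ is separated in $d$ dimensions, so that the factorizable diagrams
give exactly the VSA. This completes the definition of the scheme. The
contributions to $x$ are
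\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc}
 & O & O_v^- & P_0O_i^+\\ \hline
\mbox{(a)} & -\frac3{4\ep}-1 & -\frac3{4\ep}-\frac32 & -\frac3{4\ep}-\frac32\\
\mbox{(b)} & -\frac1{4\ep}+\frac{\pi^2}3-\frac12
           & -\frac1{2\ep}+\frac{\pi^2}3-\frac12
           & -\frac1{2\ep}+\frac{\pi^2}3-\frac12\\
\mbox{(c)} & 0 & -\frac1{4\ep}-\frac16 & \frac1{4\ep}\\
\mbox{(d), spin 0} & \frac1\ep+\frac12+\frac a{16}
           & \frac1{2\ep}+\frac5{12}+\frac a{32} & \frac1\ep+\frac12+\frac a{16}\\
\mbox{(d), spin 1} & 0 & \frac1{6\ep}+\frac16 & \mbox{--}
\end{array}
\label{table}
\end{equation}
From Eq.~(\ref{kx}) we obtain at dimension six
\begin{equation}
k[P_0O]=4-\frac a4-\frac{4\pi^2}3\,,\qquad k[P_1O]=4\ell+6-\frac{4\pi^2}3\,.
\label{k6}
\end{equation}
At dimension seven we arrive at our central result,
\begin{equation}
\boxed{\;k[O_2]=4\ell+7-\frac a8-\frac{4\pi^2}3\,,\quad
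k[O_3']=\frac{16}3\ell+8-\frac{4\pi^2}3\,,\quad
k[O_0]=6-\frac a4-\frac{4\pi^2}3\,.\;}
\label{k7}
\end{equation}

\subsection{Spectral functions and bag parameters}

$K$ is the double Laplace transform of the spectral function. The logarithm
is generated by $(t_1t_2)^{-3}\bar t^{\,\eta-n}$ at first order in $\eta$,
with $n=0$ at dimension six and $n=1$ at dimension seven. We expand in
$t_1/t_2$ and invert with $t^{-q}\to\omega^{q-1}/\Gamma(q)$. For
$y=\omega_2/\omega_1\le1$ this gives the convergent series
\begin{equation}
\omega_1^{2+n-\eta}\omega_2^2\sum_{j\ge0}\binom{n-\eta}{j}
\frac{y^j}{\Gamma(3+n-\eta-j)\,\Gamma(3+j)}\,.
\end{equation}
The terms with $j>n+2$ are ${\cal O}(\eta^2)$. Relative to the tree-level
spectral function, and with $L=\ln[\mu^2/(4\omega_1\omega_2)]$, one finds
\begin{align}
n=0:&\qquad\ell\to L+\ln y+3+\frac{y^2-8y}6\,,\label{l6}\\
n=1:&\qquad\ell\to L+\ln y+\frac{110+30y-15y^2+y^3}{30(1+y)}\,.\label{l7}
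\end{align}
For $y>1$ one replaces $y\to1/y$.

Up to here everything is exact at ${\cal O}(\alpha_s)$. To isolate the ground
state we now assume quark-hadron duality. In the weighted sum rule of
\cite{KLR17} (Eqs.~(45)--(47) there), $B-1$ is the ratio of the
non-factorizable to the factorized spectral function at
$\omega_1=\omega_2=\Lb$. Then $\ell\to L+21/10$ with
$L=\ln[\mu^2/(4\Lb^2)]$, and
\begin{align}
B_2(\mu)&=1-\frac23\,\as\Big(4L+\frac{77}5-\frac a8-\frac{4\pi^2}3\Big),
\nonumber\\
B_3'(\mu)&=1+\frac13\,\as\Big(\frac{16}3L+\frac{96}5-\frac{4\pi^2}3\Big),
\label{B}\\
B_0(\mu)&=1+\frac13\,\as\Big(6-\frac a4-\frac{4\pi^2}3\Big).\nonumber
\end{align}

\subsection{Comparison with the literature}

The dimension-six functions of \cite{KLR17} are, in our notation,
$r_{\tilde Q_1}=2k[P_0O]$ with $a=a_2$, and
$r_{\tilde Q_2}=\frac32k[P_1O]-\frac12k[P_0O]$ with $a=4a_1$.
Eqs.~(\ref{k6}) and (\ref{l6}) give
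\begin{equation}
r_{\tilde Q_1}=8-\frac{a_2}2-\frac{8\pi^2}3\,,\qquad
r_{\tilde Q_2}=25+\frac{a_1}2-\frac{4\pi^2}3+6L+y^2-8y+6\ln y\,.
\end{equation}
This agrees exactly with Eqs.~(40) and (41) of \cite{KLR17}, which were
obtained from three-loop master integrals. It tests both the constants and
the time dependence.

The logarithms in Eq.~(\ref{k7}) can be compared with Table 1 of
\cite{KM92}, whose operators $X_1^+,X_2^+,Y_1^+$ correspond to
$O_0,O_3',O_2$. In units of $\alpha_s/12\pi$ we have
\begin{equation}
\frac{d}{d\ln\mu}\,(B_0,\,B_3',\,B_2)=\Big(0,\ \frac{32}3,\ -16\Big).
\end{equation}
The table lists the rows $(9,10)$ and $(-2,36)$ for $X^+_{1,2}$. The VSA has
$\langle X_1^+\rangle/\langle X_2^+\rangle=2/3$ and runs with the coefficient
$24$. This gives $9+15-24=0$ and $36-\frac43-24=\frac{32}3$, in agreement
with our result. For $Y_1^+$ the table lists $40=24+16$, whereas we find
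$8=24-16$.

Since $O_2$ is the most important operator, we check this entry separately.
Rows (a)--(c) of Eq.~(\ref{table}) are shared with $O_3'$, where we agree.
The color factor $-2/3$ follows from $\tilde R_2=-R_2$. Row (d) can be
verified in momentum space. For external momenta $p_{1,2}$ and internal ones
$q_1+q_2=p_1+p_2$, the spin-0 integrand is proportional to
$q_1\cdot q_2/[q_1^2q_2^2(q_1-p_1)^2]$. Up to ultraviolet-finite terms this
is a sum of two bubbles of equal weight. In them the vertex factor $q_1-q_2$
averages to $p_1$ and to $-p_2$. The pole for $O_2$ is thus half of that for
$P_0O$, as in Eq.~(\ref{table}).

We therefore use our value. $O_2$ renormalizes multiplicatively for $m_s=0$
\cite{KM92}, so with four flavors
\begin{equation}
B_2(m_b)=\left(\frac{\alpha_s(m_b)}{\alpha_s(\mu)}\right)^{8/25}B_2(\mu)\,.
\label{run}
\end{equation}
Running with the entry of \cite{KM92} would lower our $\Delta\Gamma_s$ by
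$0.009\ps$.

\subsection{The choice of $\Lb$}

$\Lb$ contains the renormalon ambiguity $\delta\Lb$ of the pole mass. In the
large-$\beta_0$ limit the related ambiguity of $R_2$ is given by the term
linear in a gluon mass $\lambda$ \cite{BBZ94}.

Consider the on-shell matrix element of $O_v^-$ with $s$-quarks of zero
momentum. Diagrams without a heavy propagator are odd in the loop momentum
and vanish. In the field of a heavy line one has
\begin{equation}
D_vs=ig\int\frac{d^dq}{(2\pi)^d}\,A_v(q)\Big(\frac{q_v^2}{q^2}-1\Big)s\,,
\qquad
A_v(q)\propto\frac{\pi\delta(q_v)\pm i\,{\rm P}(1/q_v)}{q^2+\lambda^2}\,.
\end{equation}
Only the $\delta$-function times the $-1$ survives. This is the integral that
also shifts the pole mass. The line in the same bracket has the color factor
$C_F$. The other line runs in the opposite direction and has
$-T^a\otimes T^a$, which is $-1/3$ on $Q$. Normalizing to the large-$N_c$
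relation $R_2=-(\Lb/m_b)Q$, we get
\begin{equation}
\delta R_2=-\frac{C_F-1/3}{C_F}\,\frac{\delta\Lb}{m_b}\,Q
=-\frac34\,\frac{\delta\Lb}{m_b}\,Q\,.
\label{ren}
\end{equation}
Within the HQE the ambiguities of the $R_j$ cancel against the leading-power
series, also when that series is written in terms of a short-distance mass.
Both should therefore be truncated at the same order. With Eq.~(\ref{nnlo})
we use the two-loop pole mass $4.758$ GeV of \cite{NRSS25}, which gives
$\Lb=0.61$ GeV.

\section{Numerical Results}

\subsection{Matrix elements}

We evaluate Eq.~(\ref{B}) for $a=-4$ at $\mu=1.5$ GeV, the scale chosen in
\cite{KLR17}. We use $\alpha_s=0.47,\,0.35,\,0.30,\,0.224$ at
$1,\,1.5,\,2,\,4.2$ GeV. This gives $B_2=0.918$, $B_3'=1.077$ and
$B_0=0.943$.

$B_2$ is evolved with Eq.~(\ref{run}). For $B_3'$ and $B_0$ we use the
exponents $-16/75$ and $0$. These include the mixing of the two operators to
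first order in the logarithm. At $4.2$ GeV we obtain
\begin{equation}
B_2=0.80\pm0.07\,,\qquad B_3'=1.18\pm0.07\,,\qquad B_0=0.94\pm0.07\,.
\end{equation}
The error of $B_2$ is the quadratic sum of the following estimates. We assign
the same total to $B_3'$ and $B_0$, although their color factor is half as
large.
\begin{itemize}
\item Duality, $0.05$. A flat weight on $\omega_{1,2}<\omega_c$ turns
Eq.~(\ref{l7}) into $\ell\to\ln[\mu^2/(4\omega_c^2)]+278/105$. For
$\omega_c=0.8$--$1.1$ GeV this moves $B_2$ by up to $0.04$.
\item The scale of the sum rule, $0.03$, from $\mu=1$--$2$ GeV.
\item The scheme, $0.02$, from changing $a$ by $\pm10$.
\item Condensates, $0.02$, following \cite{MPP07}.
\item The neglect of $m_s$ in the non-factorizable part,
$(1-B_2)\,m_s/\Lb\approx0.03$.
\end{itemize}

In Eq.~(\ref{bags}) we take $m_s=0.08$ GeV and $m_b=4.48$ GeV, the mass to
which \cite{NRSS25} normalizes Eq.~(\ref{delta}). Three more errors enter
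here. We vary $\Lb$ by $\pm0.10$ GeV. For the missing one-loop matching we
allow $10\%$, the size of the corresponding correction to $f_{B_s}^2$. For
the next order in $1/m_b$ we allow $\Lb/m_b=14\%$. The result is
\begin{equation}
r_0=-0.30\pm0.08\,,\qquad r_2=-0.145\pm0.039\,,\qquad r_3=0.36\pm0.09\,.
\label{rres}
\end{equation}
All three values agree with Eq.~(\ref{lattice}) and have smaller errors.

We can test the treatment of $\Lb$ with Eq.~(\ref{ren}). Let
$\delta m=m_b^{\rm pole}-m_b^{\rm PS}=C_F\alpha_s\mu_f/\pi+\dots$
\cite{B98}. The operator $R_2-\frac34(\delta m/m_b)Q$ is free of the
ambiguity. At ${\cal O}(\alpha_s)$ its matrix element, normalized like $r_2$,
is
\begin{equation}
-\frac1{m_b}\Big[\frac43\,\Lb_{\rm PS}B_2
+\frac23\,\frac{C_F\alpha_s\mu_f}{\pi}\Big].
\end{equation}
For $\mu_f=2$ GeV one has $\Lb_{\rm PS}=0.887$ GeV. We then add back the $Q$
term, with the two-loop value $\delta m=0.278$ GeV and the static bag
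parameter $0.92$ from Eq.~(\ref{k6}). Doing this after the evolution gives
$r_2=-0.147$, and doing it before gives $-0.162$. Both lie well inside
Eq.~(\ref{rres}).

\subsection{Mixing}

Inserting Eq.~(\ref{rres}) into Eq.~(\ref{delta}) we find
\begin{equation}
\delta_{1/m}=-0.428\pm0.044_{B}\pm0.074_{\Lb}\pm0.051_{\rm match}
\pm0.071_{1/m_b}=-0.43\pm0.12\,.
\end{equation}
Only the error from $\Lb$ is treated as correlated between the operators.

$\delta_{1/m}$ enters $\Delta\Gamma_s/\Delta M_s$ with the factor
$\pi m_b^2/(2M_W^2S_0\hat\eta_BB)=3.1\cdot10^{-3}$. Here $S_0=2.30$ is the
Inami-Lim function, $\hat\eta_B=0.84$ its QCD correction and $B=0.813$ the
bag parameter of $Q$. With the lattice input this factor reproduces the error
$0.78$ in Eq.~(\ref{nnlo}).

Our value raises Eq.~(\ref{nnlo}) by $0.21$ and reduces its last error from
$0.78$ to $0.38$. We keep all other errors, and we symmetrize and average
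over the two schemes as in \cite{NRSS25}. With
$\Delta M_s=17.766\ps$ this gives
\begin{equation}
\frac{\Delta\Gamma_s}{\Delta M_s}=(4.63\pm0.54)\cdot10^{-3}\,,\qquad
\Delta\Gamma_s=(0.082\pm0.010)\ps\,.
\label{final}
\end{equation}

\section{Experimental status and new physics}

The experimental average quoted in \cite{NRSS25} is
$\Delta\Gamma_s=(0.0781\pm0.0035)\ps$, which agrees with Eq.~(\ref{final}).
Suppose that new physics changes only $M_{12}$, by a factor
$\Delta_s=|\Delta_s|e^{i\phi_s^\Delta}$ \cite{LN06}. Neglecting the small
standard model phase, we get
\begin{equation}
\frac{\cos\phi_s^\Delta}{|\Delta_s|}=0.95\pm0.12\,,
\end{equation}
compared with $1.00\pm0.20$ from Eq.~(\ref{nnlo}). This bound needs neither
$f_{B_s}$ nor $|V_{cb}|$.

\section{Outlook}

We have calculated the three-loop non-factorizable correlators for the
dimension-seven operators $R_0$, $R_2$ and $R_3$. The analytic results,
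Eqs.~(\ref{k7}) and (\ref{l7}), are exact at ${\cal O}(\alpha_s)$ for a
static $b$-quark and $m_s=0$. The numerical results rely in addition on
duality and on tree-level matching. Their errors are estimates, as in any sum
rule analysis. On this basis the uncertainty of $\Delta\Gamma_s/\Delta M_s$
falls from $19\%$ to $12\%$.

The most useful next steps would be:
\begin{itemize}
\item the ${\cal O}(\alpha_s/m_b)$ Wilson coefficients of $\Gamma_{12}$,
which together with two-loop running would cancel the dependence on the
scheme of Eq.~(\ref{scheme}) (see \cite{HN25} for a first step);
\item $m_s$-corrections to Eq.~(\ref{k7}), along the lines of \cite{KLR19};
\item a lattice calculation of $r_2$ with one-loop matching, which would
test Eq.~(\ref{rres}) without the duality assumption of the sum rule.
\end{itemize}

\end{document}
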